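\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Toric singularities of large $F$-signature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\cone}{cone}
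\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We prove that the $F$-signature bounds toric singularities uniformly in the dimension. Up to smooth factors and finite quotients of order at most $1/\epsilon$, only finitely many toric singularities, of all dimensions together, have $F$-signature at least $\epsilon$. In particular, the set of all toric $F$-signatures satisfies the ascending chain condition. In every dimension we determine the largest $F$-signature of a toric singularity with torsion-free class group and no smooth factor. We also bound the rank of the class group by the $F$-signature alone, and show that $2$ is the smallest accumulation point of toric Hilbert--Kunz multiplicities. Finally, we prove the same dimension-free finiteness for the volume density. The proofs combine Ball's theorem on sections of cubes with ear decompositions of the set of rays.
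\end{abstract}

\maketitle

\section{Introduction}

Strongly $F$-regular singularities are the counterpart of log terminal singularities in characteristic $p>0$. Their basic numerical invariant is the $F$-signature $s(X)$, the asymptotic proportion of free summands in the Frobenius push-forwards of the local ring~\cite{HL02,Tuc12}. It is positive exactly for strongly $F$-regular singularities~\cite{AL03}. Its reciprocal bounds the order of the local \'etale fundamental group~\cite{CST18} and of the torsion of the class group~\cite{Mar22}. Neither bound involves the dimension.

This raises the boundedness problem for the $F$-signature: how many singularities satisfy $s(X)\geq\epsilon$, and where can the values of $s$ accumulate? In general the values are badly behaved, since the ascending chain condition fails in every dimension $d\geq3$~\cite{TY26}. For toric singularities, Jeffries, Nakajima, Smirnov, Watanabe and Yoshida solved the problem above the threshold $1/2$. Up to smooth factors, the only singular examples with $s(X)>1/2$ are the cones over $\PP^1\times\PP^1$ and $\PP^2\times\PP^2$~\cite{JNSWY}. Our first result solves the toric problem for every threshold. We call a toric singularity \emph{essential} if its class group is torsion-free and it is not a toric product $X'\times\Af^1$.

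\begin{introthm}\label{thm:finite}
Let $\epsilon>0$. Among essential toric singularities of all dimensions, only finitely many have $F$-signature at least $\epsilon$. Every toric singularity $X$ with $s(X)\geq\epsilon$ has the form $(Y\times\Af^m)/G$, where $Y$ belongs to this finite list and $G$ is a finite subgroup scheme of the torus of order at most $1/\epsilon$. Moreover, $s(X)=s(Y)/|G|$.
\end{introthm}

In a fixed dimension this is elementary (see Lemma~\ref{lem:fixed}). The content of the theorem is that the $F$-signature bounds the dimension of $Y$. This is special to the toric setting: the quadric cones of dimension at least four are factorial isolated singularities, and their $F$-signatures tend to $1$.

\begin{introcor}\label{cor:acc}
The set of $F$-signatures of toric singularities of arbitrary dimension has no positive accumulation point. In particular, it satisfies the ascending chain condition.
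\end{introcor}

The bound on the torsion of the class group extends to the whole group.

\begin{introthm}\label{thm:class}
Every toric singularity $X$ satisfies
\[
|\Cl(X)_{\mathrm{tors}}|^2\left(1+\frac{\rk\Cl(X)}{12}\right)\leq\frac1{s(X)^2}.
\]
\end{introthm}

In~\cite[Question 1.1]{JNSWY}, the authors ask for the largest $F$-signature of a singularity of given dimension. For essential toric singularities their classification gives the answer in dimension at most five. We find it in every dimension. Let $A(d,k)$ be the Eulerian numbers and put $\mu_d:=\max_kA(d,k)/d!$, so that $\mu_d\sim\sqrt{6/(\pi d)}$.

\begin{introthm}\label{thm:max}
The largest $F$-signature of an essential toric singularity of dimension $d\geq3$ is $1/2$ for $d=4$, it is $4/9$ for $d=6$, and it is $\mu_d$ for all other $d$. For $d\neq4,6$, the maximum is attained exactly by
\begin{enumerate}
\item the cone over the Segre embedding of $\PP^{\lfloor(d-1)/2\rfloor}\times\PP^{\lceil(d-1)/2\rceil}$, and
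\item if $d$ is even, the quotient of $\Af^{d+1}$ by $\mathbb G_m$ acting with weights $(1,\dots,1,-1,\dots,-1,-2)$ of sum zero.
\end{enumerate}
\end{introthm}

We also obtain a finiteness statement for the Hilbert--Kunz multiplicity. The constant $2$ in it is optimal, because the surface singularity $A_{n-1}$ has Hilbert--Kunz multiplicity $2-1/n$.

\begin{introcor}\label{cor:hk}
Let $\epsilon>0$. Among toric singularities of all dimensions without a smooth factor, only finitely many satisfy $\ehk(X)\leq2-\epsilon$.
\end{introcor}

Over the complex numbers, the analogue of the $F$-signature is the volume density $\theta(X):=\widehat{\vol}(X)/d^d$, where $\widehat{\vol}$ is the normalized volume and $d=\dim X$~\cite{LLX20}. In a fixed dimension, Moraga and S\"u\ss\ proved that only finitely many $\QQ$-Gorenstein toric singularities have $\theta\geq\epsilon$~\cite{MS21}. Xu and Zhuang proved the corresponding discreteness of volumes for all log terminal singularities~\cite{XZ24}. For comparisons between $s$ and $\theta$ in a fixed dimension, see~\cite[Question 7.2]{LP26} and~\cite{TT26}. In the toric case, our method allows the dimension to vary.

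\begin{introthm}\label{thm:density}
An essential $\QQ$-Gorenstein toric singularity of dimension $d$ has $\theta(X)\leq2/\sqrt{d+4}$. For $\QQ$-Gorenstein toric singularities, Theorem~\ref{thm:finite} and Corollary~\ref{cor:acc} hold with $\theta$ in place of $s$. Along any sequence of such singularities, of arbitrary dimensions, $s$ tends to zero if and only if $\theta$ does.
\end{introthm}

Both invariants are computed by volumes of convex polytopes, and both increase when rays are removed from the cone. The use of subsets of rays, and of Eulerian numbers for a single linear relation, goes back to~\cite{JNSWY}. For the normalized volume, a single relation, in the form of a Radon partition, is used in~\cite{MS21}. One relation cannot bound the dimension, since all minimal relations may be short. We therefore exhaust the span of the rays by an ear decomposition, a tool from graph and matroid theory~\cite{CH96}. Each ear costs a factor $\sqrt2$ in Ball's inequality for sections of the cube~\cite{Bal89}. We show that the growth of the number of bases outweighs this loss.

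Section~\ref{sec:prel} collects the toric and convex geometry that we need. Section~\ref{sec:bound} contains the proofs of Theorems~\ref{thm:finite} and~\ref{thm:class}, and Section~\ref{sec:max} that of Theorem~\ref{thm:max}. The Hilbert--Kunz multiplicity and the volume density are treated in Section~\ref{sec:other}.

\section{Preliminaries}\label{sec:prel}

This section fixes notation and recalls the volume formula for the $F$-signature and Ball's inequality. We use~\cite{CLS11} for toric geometry. Except when discussing $\theta$, we work over an algebraically closed field $\kk$ of characteristic $p>0$.

\begin{definition}
Let $N$ be a lattice of rank $d$ with dual $M$, and let $\sigma\subset N_\RR$ be a strongly convex rational polyhedral cone of dimension $d$. The associated \emph{toric singularity} is $X=\Spec\kk[\sigma^\vee\cap M]$ at its torus fixed point. We allow $d=0$. Throughout, $V\subset N$ is the set of primitive generators of the rays of $\sigma$.

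For $W\subset V$, let $N_W$ be the lattice generated by $W$, let $\rk W$ be its rank, and put $M_W:=\Hom(N_W,\ZZ)$. We normalize the Lebesgue measure on $M_W\otimes\RR$ so that $M_W$ has covolume one, and set
\[
P(W):=\{x\in M_W\otimes\RR\mid0\leq\langle x,v\rangle\leq1\text{ for all }v\in W\},
\qquad S(W):=\vol P(W).
\]
In particular, $S(\emptyset)=1$. A \emph{basis} of $W$ is a subset which is a basis of the real span of $W$, and $b(W)$ denotes the number of bases. A \emph{circuit} is a minimal linearly dependent subset.
\end{definition}

The class group $\Cl(X)=\ZZ^V/M$ has rank $|V|-d$. Its torsion subgroup is $M_V/M$, which has order $g:=[N:N_V]$.

\begin{proposition}[{\cite{VK11}; see also \cite{WY04,Sin05}}]\label{prop:formula}
The $F$-signature of $X$ is the volume of $P(V)$ with respect to the lattice $M$. Equivalently, $s(X)=S(V)/g$.
\end{proposition}

Thus $s(X)$ depends only on the cone and the lattice, and not on $p$.

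\begin{lemma}\label{lem:basic}
Let $W\subset V$ and $v\in V\setminus W$.
\begin{enumerate}
\item Every circuit in $V$ has at least four elements.
\item If $v\notin\lin W$, then $S(W\cup\{v\})=S(W)$.
\item If $v\in\lin W$, then $S(W\cup\{v\})<S(W)/[N_{W\cup\{v\}}:N_W]$.
\end{enumerate}
Moreover, for every $W\subset V$, the interior of $P(W)$ injects into the torus $(M_W\otimes\RR)/M_W$, and every basis $B$ of $W$ satisfies $S(W)\leq1/[N_W:N_B]$.
\end{lemma}

\begin{proof}
A non-trivial relation has coefficients of both signs, since $\sigma$ is strongly convex. Each sign occurs at least twice, since no element of $V$ lies in the cone spanned by the others. This gives (1). In case (2), we have $N_{W\cup\{v\}}=N_W\oplus\ZZ v$ and $P(W\cup\{v\})=P(W)\times[0,1]$.

In case (3), the change of lattice divides volumes by the index. As $v\notin\cone(W)$, some interior point $x$ of $\cone(W)^\vee$ has $\langle x,v\rangle<0$. Its small positive multiples are interior points of $P(W)$ outside $P(W\cup\{v\})$, so the inequality is strict.

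The statement about $B$ follows from (2) and (3). Finally, suppose that two interior points of $P(W)$ differ by $m\in M_W$. Then $\langle m,w\rangle\in\ZZ\cap(-1,1)$ for all $w\in W$, and hence $m=0$.
\end{proof}

The next remark reduces most questions to essential singularities.

\begin{remark}\label{rem:core}
Call $v\in V$ \emph{free} if it lies in no circuit. Let $V_0$ be the set of the remaining elements, and let $m=|V\setminus V_0|$. Then $N_V=N_{V_0}\oplus\ZZ^m$. Thus $X$ is essential exactly when $N=N_V$ and $V=V_0$.

The cone spanned by $V_0$ in the lattice $N_{V_0}$ defines an essential toric singularity $Y$, possibly a point, which we call the \emph{core} of $X$. The inclusion $N_V\subset N$ gives $X=(Y\times\Af^m)/G$, where $G$ is the Cartier dual of $M_V/M$. By Lemma~\ref{lem:basic}, we have $s(X)=s(Y)/g$ and $s(Y)\leq1$.
\end{remark}

Let $f_\ell$ be the density of a sum of $\ell\geq2$ independent uniform random variables on $[0,1]$. It is symmetric about $\ell/2$ and strictly increasing on $[0,\ell/2]$. Its maximum does not increase with $\ell$, and equals $3/4$ for $\ell=3$ and $2/3$ for $\ell=4$. By Laplace's formula, the non-zero values of $f_{d+1}$ at the integers are the numbers $A(d,k)/d!$. Hence $\mu_d=\max_{k\in\ZZ}f_{d+1}(k)$. We will use the values
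\[
\mu_3=\tfrac23,\quad\mu_4=\tfrac{11}{24},\quad\mu_5=\tfrac{11}{20},\quad\mu_6=\tfrac{151}{360},\quad
\mu_8=\tfrac{15619}{40320},\quad\mu_{10}=\tfrac{1310354}{3628800}.
\]

Our main input from convex geometry is the following.

\begin{theorem}[Ball~\cite{Bal89}]\label{thm:ball}
The intersection of $[0,1]^n$ with an affine subspace of codimension $r$ has $(n-r)$-dimensional volume at most $2^{r/2}$.
\end{theorem}

Ball states this for subspaces through the centre of the cube. By the Brunn--Minkowski inequality, such a section is the largest among its parallels.

\section{Proof of boundedness in all dimensions}\label{sec:bound}

Here we prove Theorems~\ref{thm:finite} and~\ref{thm:class}. We first turn Ball's inequality into a counting problem.

\begin{lemma}\label{lem:ball}
If $W\subset V$ and $r=|W|-\rk W$, then $S(W)^2\leq2^r/b(W)$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\langle x,v\rangle)_{v\in W}$ identifies $P(W)$ with a section of $[0,1]^W$ of codimension $r$. By the Cauchy--Binet formula, it multiplies volumes by the square root of $\sum_B[N_W:N_B]^2$, where $B$ runs over the bases of $W$. This sum is at least $b(W)$. Now apply Theorem~\ref{thm:ball}.
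\end{proof}

\begin{definition}
An \emph{ear} over $W\subset V$ is a subset $E\subset V\setminus\lin W$ which is linearly dependent modulo $\lin W$ and minimal with this property. Its \emph{length} is $\ell=|E|\geq2$. The group
\[
\Big\{a\in\ZZ^E\ \Big|\ \sum_{v\in E}a_vv\in N_W\Big\}
\]
is infinite cyclic. We fix a generator $a$, all of whose entries are non-zero, and call $u:=\sum_{v\in E}a_vv\in N_W$ the \emph{attaching vector} of $E$.

An \emph{ear chain} is a sequence $\emptyset=W_0\subset W_1\subset\dots\subset W_r\subset V$ such that $E_j:=W_j\setminus W_{j-1}$ is an ear over $W_{j-1}$, the set $W_1$ is a circuit of smallest size in $V$, and $\rk W_r=d$. We write $\ell_j$ for the length of $E_j$, $u_j$ for its attaching vector, and $d_j:=\rk W_j$. The chain is \emph{split} if $r=2$ and $u_2=0$.
\end{definition}

If $d>0$ and $V$ has no free element, then an ear chain exists. Indeed, suppose that $\rk W_j<d$. The elements of $V\setminus\lin W_j$ are dependent modulo $\lin W_j$, as otherwise they would be free. So they contain an ear over $W_j$. In an ear chain we have
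\[
\ell_1\geq4,\qquad d_j=d_{j-1}+\ell_j-1,\qquad|W_j|-d_j=j.
\]
Omitting one element from each of $E_1,\dots,E_j$ gives a basis of $W_j$. We call these $\ell_1\cdots\ell_j$ bases \emph{standard}.

\begin{lemma}\label{lem:count}
In an ear chain, the following hold.
\begin{enumerate}
\item For $1\leq j<r$, we have
\[
b(W_{j+1})\geq\ell_{j+1}\,b(W_j)+\tfrac12\max\{4-\ell_{j+1},0\}\,\ell_1\cdots\ell_j.
\]
\item If $r\geq2$ and $u_2\neq0$, then $W_1$ has a partition into at least two classes such that $W_2\setminus C$ is a circuit for each class $C$. Moreover, $b(W_2)\geq\ell_1\ell_2+n$, where $n$ is the number of unordered pairs of elements of $W_1$ from different classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E_{j+1}$, $\ell=\ell_{j+1}$ and $u=u_{j+1}$. A basis of $W_j$ together with $\ell-1$ elements of $E$ is a basis of $W_{j+1}$. This gives $\ell\,b(W_j)$ bases. Further bases are the sets $E\cup I$, where $I\subset W_j$ has $d_j-1$ elements and spans $\lin W_j$ together with $u$. Call such a set $I$ \emph{good}.

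By Lemma~\ref{lem:basic}(1), the vector $u$ has at least $4-\ell$ non-zero coordinates in every standard basis $B$ of $W_j$. Deleting any of the corresponding elements from $B$ gives a good set. Such a set misses two elements of one ear and one element of every other ear, so it lies in exactly two standard bases. This proves (1).

For (2), let $\sum_ia_iw_i=0$ be the relation on $W_1=\{w_1,\dots,w_{\ell_1}\}$. Write $u_2=\sum_it_ia_iw_i$. The $t_i$ are unique up to adding a common constant, and they are not all equal. Partition $W_1$ according to the value of $t_i$. A subset of $W_1$ has $u_2$ in its span exactly when its complement lies in one class. Hence $W_2\setminus C$ is a circuit for each class $C$, and $W_1\setminus\{w_i,w_k\}$ is good exactly when $t_i\neq t_k$.
\end{proof}

\begin{proposition}\label{prop:bases}
Consider an ear chain with $r\geq2$. If it is split, then $d\geq6$ and $b(W_2)\geq4(d-2)$. Otherwise,
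\[
b(W_r)\geq2^r\left(d-\tfrac54\right).
\]
\end{proposition}

\begin{proof}
Put $\beta_j:=2^{-j}b(W_j)$, and recall that $d_2=\ell_1+\ell_2-2$. We begin with $j=2$.

Suppose that $u_2\neq0$ and $\ell_2=2$. The classes in Lemma~\ref{lem:count}(2) have at most $\ell_1-2$ elements, because circuits have at least four. Hence $n\geq2(\ell_1-2)$, and $b(W_2)\geq4\ell_1-4=4d_2-4$.

Suppose that $u_2\neq0$ and $\ell_2\geq3$. Then $n\geq\ell_1-1$, so
\[
b(W_2)\geq\ell_1\ell_2+\ell_1-1=4d_2-5+(\ell_1-4)(\ell_2-3)\geq4d_2-5.
\]

Suppose that $u_2=0$. Then $E_2$ is a circuit, so $\ell_2\geq4$ and
\[
b(W_2)=\ell_1\ell_2=4d_2-8+(\ell_1-4)(\ell_2-4)\geq4d_2-8.
\]
This proves the proposition for $r=2$. In all three cases, $\beta_2\geq3$.

Now let $j\geq2$ and $\ell=\ell_{j+1}$, and assume $\beta_j\geq3$. Since $\ell_1\cdots\ell_j\geq2^{j+1}$, Lemma~\ref{lem:count}(1) gives
\[
\beta_{j+1}-\beta_j\geq\tfrac32(\ell-2)+\tfrac12\max\{4-\ell,0\}\geq\ell-1=d_{j+1}-d_j.
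\]
So $\beta_j-d_j$ is non-decreasing for $j\geq2$, which settles the case $u_2\neq0$.

If $u_2=0$ and $r\geq3$, then $\beta_2\geq4$ and $\ell_1\ell_2\geq16$. The same lemma now gives
\[
\beta_3-\beta_2\geq2(\ell_3-2)+\max\{4-\ell_3,0\}\geq\ell_3.
\]
Hence $\beta_r-d\geq\beta_3-d_3\geq\beta_2-d_2+1\geq-1$.
\end{proof}

\begin{theorem}\label{thm:dim}
An essential toric singularity $X$ of dimension $d$ satisfies $s(X)^2\leq2/(d+1)$.
\end{theorem}

\begin{proof}
We may assume $d>0$ and choose an ear chain. If $r=1$, then $b(W_1)=d+1$. If $r\geq2$, then $d\geq4$, and Proposition~\ref{prop:bases} gives $b(W_r)\geq2^{r-1}(d+1)$. As $s(X)=S(V)\leq S(W_r)$, the claim follows from Lemma~\ref{lem:ball}.
\end{proof}

\begin{lemma}\label{lem:fixed}
Fix $d$ and $D$. Up to isomorphism, there are only finitely many toric singularities of dimension $d$ such that $[N:N_B]\leq D$ for every basis $B$ of $V$.
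\end{lemma}

\begin{proof}
Choose $B$ with $\Delta:=[N:N_B]$ maximal, and use it to identify $N_B$ with $\ZZ^d$. Then $\ZZ^d\subset N\subset\Delta^{-1}\ZZ^d$. By Cramer's rule, $V\subset[-1,1]^d$. This leaves finitely many choices for $N$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} and Corollary~\ref{cor:acc}]
Let $Y$ be essential with $s(Y)\geq\epsilon$. By Theorem~\ref{thm:dim}, its dimension is less than $2/\epsilon^2$. By Lemma~\ref{lem:basic}, every basis of its rays has index at most $1/\epsilon$. Lemma~\ref{lem:fixed} leaves finitely many $Y$. The rest of the theorem follows from Remark~\ref{rem:core}. In particular, only finitely many values $s(Y)/|G|$ are at least $\epsilon$.
\end{proof}

To bound the class group, we compute the effect of a single ear on the volume.

\begin{lemma}\label{lem:integral}
Let $E$ be an ear over $W$ with coefficients $a$ and attaching vector $u$. Let $\varphi$ be a bounded probability density on $\RR$. Let $\varphi_a$ be the continuous density of $\sum_{v\in E}a_vZ_v$, where the $Z_v$ are independent with density $\varphi$. Then, for every measurable $\Phi\geq0$ on $M_W\otimes\RR$,
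\[
\int_{M_{W\cup E}\otimes\RR}\Phi(x|_{N_W})\prod_{v\in E}\varphi(\langle x,v\rangle)\,dx
=\int_{M_W\otimes\RR}\Phi(x)\,\varphi_a(\langle x,u\rangle)\,dx.
\]
\end{lemma}

\begin{proof}
The kernel of the surjection $N_W\oplus\ZZ^E\to N_{W\cup E}$ is generated by $(-u,a)$. This vector is primitive, since the target is torsion-free. Dually, $M_{W\cup E}$ is the kernel of the primitive functional
\[
M_W\oplus\ZZ^E\to\ZZ,\qquad(x,y)\mapsto\sum_{v\in E}a_vy_v-\langle x,u\rangle.
\]
Fix $w\in E$. In the coordinates $x$ and $(y_v)_{v\neq w}$, the normalized measure on the real kernel is therefore $|a_w|^{-1}dx\prod_{v\neq w}dy_v$. Integrating over the $y_v$ gives the convolution which defines $\varphi_a$.
\end{proof}

\begin{lemma}\label{lem:ear}
Let $E$ be an ear of length $\ell$ over $W$ with attaching vector $u$.
\begin{enumerate}
\item We have $S(W\cup E)\leq f_\ell(\ell/2)\,S(W)$.
\item If $u=0$, then $S(W\cup E)\leq\mu_{\ell-1}S(W)$. In particular, a circuit $E$ has $S(E)\leq\mu_{\ell-1}$.
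\item If $\ell=2$, then $S(W\cup E)\leq S(W)-S(W)^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the indicator function of $[0,1]$. By Lemma~\ref{lem:integral},
\[
S(W\cup E)=\int_{P(W)}\varphi_a(\langle x,u\rangle)\,dx.
\]
The law of $a_vZ_v$ is the average of $|a_v|$ consecutive integer translates of the law of $Z_v$. Hence
\begin{equation}\label{eq:mix}
\varphi_a(t)=\mathbb E\,f_\ell(t+K),
\end{equation}
where $K$ is a random integer whose support consists of $1+\sum_v(|a_v|-1)$ consecutive values. This gives (1) and (2).

For $\ell=2$, it gives $\varphi_a(t)\leq1-\|t\|$, where $\|t\|$ is the distance from $t$ to $\ZZ$. In this case $u\neq0$, so $\langle x,u\rangle$ is uniformly distributed modulo $1$ on the torus $(M_W\otimes\RR)/M_W$. The interior of $P(W)$ injects into this torus. Therefore the part of $P(W)$ where $\|\langle x,u\rangle\|\leq t$ has volume at most $2t$, and
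\[
\int_{P(W)}\|\langle x,u\rangle\|\,dx\geq\int_0^{S(W)/2}\big(S(W)-2t\big)\,dt=\frac{S(W)^2}4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:many}
Let $W\subset W'\subset V$ with $\rk W'=\rk W+1$, and let $k=|W'\setminus\lin W|$. Then $k\leq4S(W)/S(W')^2$.
\end{lemma}

\begin{proof}
The restriction map $M_{W'}\to M_W$ has a kernel $\ZZ z$ and an image of finite index. It sends $P(W')$ into $P(W)$. With respect to the image lattice, the projection of $P(W')$ thus has volume at most $S(W)$.

Let $\eta>0$, and let $Q$ be the set of points $x$ with $x\pm\eta z\in P(W')$. On each line parallel to $z$, the set $P(W')\setminus Q$ has lattice length at most $2\eta$. Hence $S(W')\leq2\eta S(W)+\vol Q$.

For $v\in W'\setminus\lin W$ we have $|\langle z,v\rangle|\geq1$, so $\eta\leq\langle x,v\rangle\leq1-\eta$ on $Q$. If $\eta>1/2$, then $Q$ is empty. Otherwise, consider the $k$ events $\|\langle x,v\rangle\|<\eta$ on the torus $(M_{W'}\otimes\RR)/M_{W'}$. Each has probability $2\eta$. They are pairwise independent, because any two elements of $V$ are linearly independent. None of them occurs on $Q$, so Chebyshev's inequality gives $\vol Q\leq1/(2\eta k)$. Taking $2\eta=(kS(W))^{-1/2}$, we obtain $S(W')\leq2\sqrt{S(W)/k}$.
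\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Choose a basis $v_1,\dots,v_d$ of $V$. Put
\[
F_j:=V\cap\lin(v_1,\dots,v_j),\qquad k_j:=|F_j\setminus F_{j-1}|,\qquad\nu_j:=1/S(F_j).
\]
Then $1=\nu_0\leq\nu_1\leq\dots\leq\nu_d$ and $\rk\Cl(X)=\sum_j(k_j-1)$.

Suppose that $k_j\geq2$, and write $\nu=\nu_{j-1}$ and $\nu+\delta=\nu_j$. Any two elements of $F_j\setminus F_{j-1}$ form an ear over $F_{j-1}$, so $\delta\geq1/4$ by Lemma~\ref{lem:ear}(3). By Lemma~\ref{lem:many},
\[
k_j\leq\frac{4(\nu+\delta)^2}{\nu}=4\nu+8\delta+\frac{4\delta^2}\nu\leq24\nu\delta+4\delta^2\leq12(\nu_j^2-\nu_{j-1}^2).
\]
Summing over $j$ gives $\rk\Cl(X)\leq12(\nu_d^2-1)$. Since $\nu_d=1/(g\,s(X))$, this is the claim.
\end{proof}

\begin{remark}\label{rem:lines}
The cone over the Segre embedding of $(\PP^1)^n$, $n\geq2$, is essential of dimension $n+1$ and has class group $\ZZ^{n-1}$. Its $F$-signature is $\int f_2^n=2/(n+1)$. So the rank can be as large as $2/s-2$. We do not know whether a bound linear in $1/s$ always holds.
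\end{remark}

\section{Singularities of maximal $F$-signature}\label{sec:max}

Throughout this section, $X$ is essential of dimension $d\geq3$ and we fix an ear chain. Thus $s(X)=S(V)\leq S(W_j)$ for all $j$. We first treat a single circuit, and then show that a second ear lowers the $F$-signature below $\mu_d$ unless $d$ is $4$ or $6$.

\begin{lemma}\label{lem:circuit}
If $r=1$, then $s(X)\leq\mu_d$. Equality holds exactly for the singularities \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:max}.
\end{lemma}

\begin{proof}
The inequality is Lemma~\ref{lem:ear}(2). By Lemma~\ref{lem:basic}(3), equality forces $V=W_1$. Then $M=\{y\in\ZZ^V\mid\sum a_vy_v=0\}$, so $X$ is the quotient of $\Af^{d+1}$ by $\mathbb G_m$ with weights $a$, and $s(X)=\varphi_a(0)$.

By~\eqref{eq:mix}, we have $\varphi_a(0)=\mu_d$ exactly when every value of $K$ is an integer nearest to $(d+1)/2$. The mean of $K$ is $(d+1-\sum a_v)/2$. For odd $d$, the condition says that all $a_v=\pm1$ and $\sum a_v=0$. For even $d$, either all $a_v=\pm1$ and $\sum a_v=\pm1$, or one entry is $\pm2$, the others are $\pm1$, and $\sum a_v=0$. Up to the sign of $a$, these are the listed singularities.
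\end{proof}

\begin{lemma}\label{lem:half}
If $r\geq2$ and $d_2\leq5$, then $S(W_2)\leq1/2$.
\end{lemma}

\begin{proof}
If $W_2$ contains a circuit with five elements, then $S(W_2)\leq\mu_4<1/2$. Assume that it does not, so that $\ell_1=4$. If $\ell_2=3$, then Lemma~\ref{lem:ear} gives $S(W_2)\leq\frac23\cdot\frac34=\frac12$.

It remains to treat $\ell_2=2$. By Lemma~\ref{lem:basic}, we may assume that every basis of $W_2$ generates $N_{W_2}$. By Cramer's rule, every circuit in $W_2$ then carries a relation with coefficients $\pm1$. All circuits in $W_2$ have four elements, so the classes of Lemma~\ref{lem:count}(2) are two pairs $\{w_1,w_2\}$ and $\{w_3,w_4\}$. With $E_2=\{w_5,w_6\}$, we get
\[
u_2=\pm w_1\pm w_2=\pm w_3\pm w_4=\pm w_5\pm w_6.
\]
Hence $u_2,w_1,w_3,w_5$ is a lattice basis of $N_{W_2}$. Fix $t=\langle x,u_2\rangle$. Each of the other three coordinates of $x\in P(W_2)$ ranges independently over an interval of length $f_2(t+k)$ for some fixed integer $k$. By H\"older's inequality, $S(W_2)\leq\int f_2^3=1/2$.
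\end{proof}

\begin{lemma}\label{lem:euler}
If $d=7$ or $d\geq9$, then $\mu_d^2>1/(d-2)$.
\end{lemma}

\begin{proof}
First let $d$ be odd and $m=d+1$. Fourier inversion and the inequality $\sin t/t\geq1-t^2/6$ give
\[
\mu_d=\frac1\pi\int_\RR\Big(\frac{\sin t}t\Big)^mdt\geq\frac{\sqrt6}\pi\int_{-1}^1(1-x^2)^m\,dx
=\sqrt{\frac6\pi}\,\frac{\Gamma(m+1)}{\Gamma(m+\frac32)}.
\]
As $\Gamma$ is log-convex, we get $\mu_d^2\geq6/(\pi(d+2))$. This exceeds $1/(d-2)$ for $d\geq7$.

Now let $d$ be even. The recurrence for the Eulerian numbers gives $\mu_d=\frac{d+1}{d+2}\mu_{d+1}$. For $d\geq12$, it follows that
\[
\mu_d^2\geq\frac{6(d+1)^2}{\pi(d+2)^2(d+3)}\geq\frac6{\pi(d+6)}>\frac1{d-2}.
\]
Finally, $\mu_{10}^2>0.13>1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Since $\mu_4<1/2$ and $\mu_6<4/9$, Lemma~\ref{lem:circuit} allows us to assume $r\geq2$. In particular, $d\geq4$.

Let $d=7$ or $d\geq9$. Lemma~\ref{lem:ball}, Proposition~\ref{prop:bases} and Lemma~\ref{lem:euler} give $s(X)^2\leq1/(d-2)<\mu_d^2$.

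Let $d=8$. If the chain is not split, then $s(X)^2\leq4/27<0.15<\mu_8^2$. If it is split, then Lemma~\ref{lem:ear}(2) gives $s(X)\leq\max\{\mu_3\mu_5,\mu_4^2\}=11/30<\mu_8$.

Let $d=4$ or $d=5$. Lemma~\ref{lem:half} gives $s(X)\leq1/2<\mu_5$. For $d=4$, the value $1/2$ is attained by the cone over $(\PP^1)^3$ (Remark~\ref{rem:lines}).

Finally, let $d=6$. If $r\geq3$, then $d_2\leq5$ and $S(W_2)\leq1/2$. Lemma~\ref{lem:ear} then gives $S(W_3)\leq7/16<4/9$. If $r=2$, then $(\ell_1,\ell_2)$ is $(4,4)$, $(5,3)$ or $(6,2)$. In the first two cases, Lemma~\ref{lem:ear} bounds $s(X)$ by $\frac23\cdot\frac23$ and by $\frac{11}{24}\cdot\frac34$, respectively. In the last case every circuit has at least six elements, by the choice of $W_1$. So the classes in Lemma~\ref{lem:count}(2) have at most two elements, and $b(W_2)\geq12+12$. Lemma~\ref{lem:ball} gives $s(X)\leq1/\sqrt6<4/9$. The value $4/9$ is attained by the product of two cones over $\PP^1\times\PP^1$.
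\end{proof}

\section{Hilbert--Kunz multiplicity and the volume density}\label{sec:other}

We start with the Hilbert--Kunz multiplicity. Let $R=\kk[\sigma^\vee\cap M]$ and let $q$ be a power of $p$. Then $R^{1/q}$ is the direct sum of the rank one modules $R_x$, for $x\in q^{-1}M/M$, where $R_x$ is spanned by the monomials in $(x+M)\cap\sigma^\vee$. The isomorphism class of $R_x$ depends only on the integers $\lfloor\langle x,v\rangle\rfloor$, $v\in V$. By definition, $\ehk(X)$ is the limit of the average number of generators of the $R_x$ at the fixed point, and $s(X)$ is the limiting proportion of free ones. A non-free summand needs at least two generators, so
\begin{equation}\label{eq:hk}
\ehk(X)\geq2-s(X).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:hk}]
By~\eqref{eq:hk}, we have $s(X)\geq\epsilon$. So $g\leq1/\epsilon$, the core of $X$ has bounded dimension, and $[N:N_B]\leq1/\epsilon$ for every basis $B$ of $V$. By Lemma~\ref{lem:fixed}, it suffices to bound the number $m$ of free elements of $V$.

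For a free element $v$, let $x_v\in M_V$ be equal to $1$ on $v$ and to $0$ on the rest of $V$. If $x_v\in M$, then $N=\ker(x_v)\oplus\ZZ v$ and $X$ has a smooth factor. Hence $x_v\notin M$. Assuming $m>0$, choose $v$ such that the coset $x_v+M$ contains at least $m/g$ of these points.

Each of them gives a minimal generator of the module spanned by the monomials in $(x_v+M)\cap\sigma^\vee$. Indeed, pairing with $\sum_{w\in V}w$ is a positive integer on the non-zero points of $M_V\cap\sigma^\vee$, and it equals $1$ on our points. This module is isomorphic to $R_x$ whenever $x-x_v$ lies in the interior of $P(V)$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:formula}, such $x$ have limiting proportion $s(X)$. Therefore $2>\ehk(X)\geq s(X)\,m/g\geq\epsilon^2m$.
\end{proof}

We turn to the volume density. For $W\subset V$, let $C(W)\subset M_W\otimes\RR$ be the cone dual to $\cone(W)$, and put
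\[
\Theta(W):=\inf\Big\{\int_{C(W)}e^{-\langle x,\xi\rangle}dx\ \Big|\ \xi=\sum_{v\in W}c_vv,\ c_v\geq0,\ \sum_{v\in W}c_v=\rk W\Big\}.
\]
For a complex $\QQ$-Gorenstein toric singularity, the normalized volume is the minimum of $d!\vol\{x\in\sigma^\vee\mid\langle x,\xi\rangle\leq1\}$ over $\xi$ in the convex hull of $V$, with volumes taken with respect to $M$ (see~\cite{MSY06} and~\cite[Section 2]{MS21}). Equivalently, $\theta(X)=\Theta(V)/g$.

The function $\Theta$ behaves like $S$ when a ray is added. If $v\in\lin W$, then taking $c_v=0$ gives $\Theta(W\cup\{v\})\leq\Theta(W)/[N_{W\cup\{v\}}:N_W]$. If $v\notin\lin W$ and $n=\rk W>0$, then
\[
\Theta(W\cup\{v\})=\Theta(W)\inf_{0<t<n+1}\frac1t\Big(\frac n{n+1-t}\Big)^n=\Theta(W),
\]
and $\Theta(\{v\})=\Theta(\emptyset)=1$. Thus $\Theta$ does not increase when $W$ grows, and $\Theta(W)\leq1/[N_W:N_B]$ for every basis $B$ of $W$. Moreover, $\theta(X)=\theta(Y)/g$, where $Y$ is the core of $X$, which is again $\QQ$-Gorenstein.

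\begin{proposition}\label{prop:theta}
If $V$ has no free element, then $\Theta(V)^{-2}\geq1+d/4$.
\end{proposition}

\begin{proof}
We may assume $d>0$. Choose an ear chain and put
\[
\xi_j:=\sum_{i\leq j}\Big(1-\frac1{\ell_i}\Big)\sum_{v\in E_i}v,\qquad J_j:=\int_{C(W_j)}e^{-\langle x,\xi_j\rangle}dx.
\]
Then $J_0=1$ and $\Theta(V)\leq\Theta(W_r)\leq J_r$. We prove by induction that
\begin{equation}\label{eq:step}
J_{j+1}^{-2}\geq J_j^{-2}+\frac{\ell_{j+1}-1}4,
\end{equation}
which implies the proposition. By the induction hypothesis, $J_j\leq1$.

Let $\ell$, $a$ and $u$ belong to the ear $E_{j+1}$, and put $\lambda=1-1/\ell$. Let $h_a$ be the density of $\sum a_vZ_v$ for independent standard exponential variables $Z_v$. Lemma~\ref{lem:integral} gives
\[
J_{j+1}=\int_{C(W_j)}e^{-\langle x,\xi_j\rangle}\psi(\langle x,u\rangle)\,dx,\qquad\psi(t):=\lambda^{1-\ell}h_a(\lambda t).
\]
So~\eqref{eq:step} holds whenever $(\sup\psi)^{-2}\geq(\ell+3)/4$.

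Let $\ell\geq3$. Since $|a_v|\geq1$, Fourier inversion gives
\[
h_a\leq\frac1{2\pi}\int_\RR\frac{dt}{(1+t^2)^{\ell/2}}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\cos^{\ell-2}y\,dy\leq\frac1{\sqrt{2\pi(\ell-2)}}.
\]
Evaluating the integral, we get $\psi\leq9/(4\pi)$ for $\ell=3$ and $\psi\leq16/27$ for $\ell=4$. For $\ell\geq5$, we have $\psi\leq e/\sqrt{2\pi(\ell-2)}$. Each of these bounds is sufficient.

Let $\ell=2$. If $|a_1a_2|\geq2$, then the Cauchy--Schwarz inequality gives $\psi\leq|a_1a_2|^{-1/2}\leq1/\sqrt2$. If $a=\pm(1,1)$, then $\psi\leq2/e$. Both bounds are sufficient.

The remaining case is $a=\pm(1,-1)$, where $\psi(t)=e^{-|t|/2}$ and $u\neq0$. Put $T_t:=\{x\mid|\langle x,u\rangle|\leq t\}$. We claim that
\begin{equation}\label{eq:slab}
\int_{C(W_j)\cap T_t}e^{-\langle x,\xi_j\rangle}dx\leq2t.
\end{equation}
The vector $\xi_j$ is the average of the vectors $\xi_B:=\sum_{v\in B}v$ over the standard bases $B$ of $W_j$. By H\"older's inequality, it is enough to prove~\eqref{eq:slab} with $\xi_B$ in place of $\xi_j$. Let $\Delta=[N_{W_j}:N_B]$ and write $u=\sum_{v\in B}t_vv$. Then $\Delta t_v\in\ZZ$ for all $v$, and some $t_v$ is non-zero. Enlarging $C(W_j)$ to the simplicial cone dual to $B$, we bound the integral by
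\[
\frac1\Delta\,\mathrm{Prob}\Big(\Big|\sum_{v\in B}t_vZ_v\Big|\leq t\Big)\leq\frac{2t}{\Delta\max_v|t_v|}\leq2t.
\]
This proves~\eqref{eq:slab}. As $\psi$ decreases in $|t|$, it follows that
\[
J_{j+1}\leq2\int_0^{J_j/2}e^{-t/2}dt=4\big(1-e^{-J_j/4}\big)\leq\frac{J_j}{1+J_j/8}.
\]
Hence $J_{j+1}^{-1}\geq J_j^{-1}+1/8$. Squaring and using $J_j\leq1$ gives~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The first assertion is Proposition~\ref{prop:theta}. Suppose that $\theta(X)\geq\epsilon$, and let $Y$ be the core of $X$. Then $g\leq1/\epsilon$ and $\theta(Y)\geq\epsilon$. So $\dim Y\leq4/\epsilon^2$, and every basis of the rays of $Y$ has index at most $1/\epsilon$. By Lemma~\ref{lem:fixed}, there are finitely many possibilities for $Y$. This gives the analogues of Theorem~\ref{thm:finite} and Corollary~\ref{cor:acc}.

The pair $(Y,g)$ determines both $s(X)$ and $\theta(X)$, and both are positive. A positive lower bound on either invariant confines $(Y,g)$ to a finite set. It therefore gives a positive lower bound on the other invariant, independent of the dimension.
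\end{proof}

\end{document}
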